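\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\WAIC{\textsc{waic}}
\def\LCIC{\textsc{lcic}}
\def\DIC{\textsc{dic}}
\def\MCMC{\textsc{mcmc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ep}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

{\noindent \LARGE Lagged Covariance Information Criterion\\[2mm] for Time Series and Random Fields}

\bigskip
\noindent
{\bf Keywords:} hidden Markov models; predictive model selection; singular models; weak dependence
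\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center} {\bf Abstract} \end{center}
The widely applicable information criterion ({\WAIC}) estimates Bayesian prediction error in singular models, but its justification requires independent observations. We determine the correct penalty for weakly dependent stationary time series and random fields. It is a weighted sum of posterior covariances between log likelihood terms at different lags, and the weights depend on where the prediction is made. Filling an isolated gap calls for no lagged terms, forecasting calls for the lags on one side, and predicting a remote observation calls for the lags on both sides. We prove a finite-sample bound on the bias of the resulting lagged covariance information criterion ({\LCIC}). Under exponential mixing the bound is $n^{-3/2}$ up to logarithms, whereas the penalty is on the scale $n^{-1}$. The model may be singular and misspecified. We also prove that the lagged terms are negligible in mean when the one-step conditional law is correctly specified. In particular, the unmodified {\WAIC} is asymptotically unbiased for finite-alphabet hidden Markov models with redundant states.

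\section{Introduction}

An information criterion estimates the error of a fitted model on new data by adding a penalty to its training error. The penalties of Akaike \cite{Akaike} and Takeuchi \cite{Takeuchi}, and that of the deviance information criterion ({\DIC}; \cite{DIC}), are derived from a quadratic approximation of the log likelihood. This approximation fails in \emph{singular} models such as mixtures, neural networks and hidden Markov models.

For independent observations, Watanabe's widely applicable information criterion ({\WAIC}; \cite{Watanabe_book,Watanabe_2010}) removes this obstacle. Its penalty is the posterior variance of the individual log likelihood terms, and its bias is $o(n^{-1})$ in singular as well as regular models. Iba and Yano \cite{IbaYano} showed, again for independent observations, that the general form of the penalty is a posterior covariance between the loss being evaluated and the score used for training. Both criteria are obtained from one Markov chain Monte Carlo ({\MCMC}) sample.

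However, singular models are often fitted to observations that are ordered in time or space. Gelman, Hwang and Vehtari \cite{GHV} identified such structured data as a difficulty for {\WAIC}, and the available remedies each leave part of the problem open. Block and leave-future-out cross validation \cite{BCN,BGV} require refitting or importance sampling. A version of {\DIC} with a long-run variance correction \cite{LYZ} and the misspecification-resistant criterion of \cite{HIT} rest on regular asymptotics. Rabinowicz and Rosset \cite{RR} showed that the correction needed by cross validation depends on the correlation between the target and the training data; their explicit correction is for linear predictors. The work closest to ours is that of Kadhem \cite{Kadhem25,Kadhem26}, who proposed adding to the {\WAIC} penalty the posterior covariances of all pairs of terms, or of all pairs in a band. The guarantee given in \cite{Kadhem26} assumes a regular model and has error $O_P(n^{-1/2})$. Since the penalties themselves are of order $n^{-1}$, it cannot tell which of them is right. To our knowledge, no criterion has been proved to have bias $o(n^{-1})$ for general singular models with dependent data.

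This paper solves the problem for stationary, weakly dependent data. In \S\ref{sec:LCIC} we introduce the \emph{lagged covariance information criterion} ({\LCIC}). The rule behind it is simple: a lag is penalised to the extent that it is available around a training point and unavailable around the target. The criterion needs neither derivatives of the model nor refitting.

The rule also tells us when the existing proposals are valid. {\WAIC} is correct for filling an isolated gap, and the banded penalty of \cite{Kadhem26} is correct for a remote target. Neither is correct for forecasting with a misspecified model, and the sum over all pairs is biased even for independent normal data. When the one-step conditional law is correctly specified, {\WAIC} is correct for every target.

These conclusions follow from Theorems \ref{thm:main} and \ref{thm:martingale}, which are finite-sample bounds and do not involve a limit of the posterior distribution. In \S\ref{sec:applications} we apply them to hidden Markov models and to regression with correlated errors. The conditions are listed in Appendix \ref{app:conditions}, and the proofs are in Appendices \ref{app:main}--\ref{app:applications}.

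\section{Lagged Covariance Information Criterion}\label{sec:LCIC}

We begin with a general formulation, which covers both time series ($d=1$) and spatial data ($d\ge2$).

Let $Z_i=(X_i,Y_i)$, $i\in\Z^d$, be a stationary random field. We observe it on a set $W\subset\Z^d$ of $n$ sites. The model is a family of conditional densities $p(y\mid x,\theta)$, $\theta\in\Theta$, and $\pi$ is a prior probability measure on $\Theta$. Put
\[
\ell_i(\theta)=\ell(Z_i,\theta):=-\log p(Y_i\mid X_i,\theta),
\qquad
\Pi(d\theta)\propto\exp\Big\{-\sum_{i\in W}\ell_i(\theta)\Big\}\pi(d\theta).
\]
If $X_i$ consists of earlier responses, $\Pi$ is the posterior based on the usual conditional likelihood. If the model ignores some of the dependence, $\Pi$ is a quasi-posterior. We write $\Ep_\Pi$, $\Var_\Pi$ and $\Cov_\Pi$ for moments under $\Pi$, and $\Ep$ for expectation over the data.

The loss of the predictive density at a site $i$, and the training error, are
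\[
L_i:=-\log\Ep_\Pi\big[p(Y_i\mid X_i,\theta)\big],
\qquad
T_n:=\frac1n\sum_{i\in W}L_i .
\]
We want to estimate $\Ep[L_\tau]$ for a target site $\tau\notin W$. The observation $Z_\tau$ belongs to the same realisation as the training data, so it may depend on them.

Fix an integer $r\ge0$, the range beyond which dependence is negligible, and let $Q_r:=\{k\in\Z^d:\max_j|k_j|\le r\}$. For a lag $k\in Q_r$, let $n_k$ be the number of $i\in W$ with $i+k\in W$, and let
\[
\hat C(k):=\frac1{n_k}\sum_{i\in W:\ i+k\in W}\Cov_\Pi[\ell_i,\ell_{i+k}].
\]
With this notation $\WAIC=T_n+\hat C(0)$. We define
\begin{equation}\label{eq:LCIC}
\LCIC_\tau:=T_n+\sum_{k\in Q_r}\Big(\frac{n_k}{n}-\one\{\tau+k\in W\}\Big)\hat C(k).
\end{equation}
The lag $k=0$ always has weight one.

\textbf{Example.}
Let $d=1$, so that $\hat C(-k)=\hat C(k)$. Three prediction tasks give three different penalties.
\begin{itemize}
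\item \emph{Interpolation.} If $W=\{1,\ldots,n+1\}\setminus\{\tau\}$ and $r<\tau\le n+1-r$, then
\[
\LCIC_\tau=\WAIC-\sum_{k=1}^r\frac{2(k+1)}{n}\,\hat C(k).
\]
By \eqref{eq:Rbound} and \eqref{eq:pair} below, the mean of the last sum is within the error bound of Theorem \ref{thm:main}. Thus {\WAIC} itself estimates the interpolation error.
\item \emph{Forecasting.} If $W=\{1,\ldots,n\}$ and $\tau=n+1$, then
\[
\LCIC_\tau=\WAIC+\sum_{k=1}^r\Big(1-\frac{2k}{n}\Big)\hat C(k).
\]
\item \emph{Remote prediction.} If $W=\{1,\ldots,n\}$ and $\tau>n+r$, then
\[
\LCIC_\tau=\WAIC+2\sum_{k=1}^r\Big(1-\frac{k}{n}\Big)\hat C(k).
\]
Up to the factor $2n$, this is the banded criterion of \cite{Kadhem26}.
\end{itemize}

The bias of {\LCIC} is controlled by three numbers, which are defined precisely in Appendix \ref{app:conditions}. The number $D:=(4r+1)^d$ is the size of a neighbourhood of dependence, $B$ bounds the log likelihood ratios relative to the square root of the excess risk, and $A$ is the logarithmic complexity of the model and the prior. Put
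\[
\Delta_n:=\frac{D^{7/2}\,B^{6}\,(A+4\log n)^{3/2}}{n^{3/2}} .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, under Conditions (C1)--(C4), every target $\tau\notin W$ satisfies
\[
\big|\Ep[L_\tau]-\Ep[\LCIC_\tau]\big|\le C\Delta_n .
\]
\end{theorem}

In the applications below, $A$, $B$ and $D$ are bounded by powers of $\log n$, so the bias is $o(n^{-1})$. The theorem also tolerates small polynomial growth of these numbers. It assumes nothing about identifiability or the Fisher information, and the law of the data need not belong to the model.

For time series, the lagged terms matter only when the model is misspecified. Condition (C5) in the next theorem holds whenever some $p(\cdot\mid X_t,\theta_0)$ is the true conditional density of $Y_t$ given $X_t$ and the past.

\begin{theorem}\label{thm:martingale}
Let $d=1$. There is an absolute constant $C$ such that, under Conditions (C1)--(C5), every target $\tau\notin W$ satisfies
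\[
\big|\Ep[L_\tau]-\Ep[\WAIC]\big|\le C\Delta_n .
\]
\end{theorem}

\textit{Remark.}
For independent data we may take $r=0$, and then {\LCIC} equals {\WAIC}. For a target farther than $r$ from $W$, {\LCIC} approximates the cross validation that predicts each $Z_i$ after deleting the sites in $i+Q_r$ \cite{BCN}. By \eqref{eq:delete1}, the two differ by at most $C\Delta_n$ with probability at least $1-4n^{-3}$.

\textit{Remark.}
The proof uses the fact that the derivative of a posterior mean with respect to the weight of an observation is a posterior covariance \cite{Gustafson,GBJ}. This is the source of the covariance penalty in \cite{IbaYano} as well. Here we remove a whole neighbourhood of a site at once. For a function $h$, and with $g$ the sum of the removed terms,
\begin{equation}\label{eq:identity}
-\log\Ep_{\Pi_g}[e^{-h}]+\log\Ep_{\Pi}[e^{-h}]
=\int_0^1\!\!\int_0^1\Cov_{\Pi_{ug-vh}}[h,g]\,du\,dv,
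\end{equation}
where $\Pi_g(d\theta)\propto e^{g(\theta)}\Pi(d\theta)$. The main task is to control all the measures $\Pi_{ug-vh}$ simultaneously. A direct bound on their densities with respect to $\Pi$ would lose a factor exponential in $D$.

\section{Applications}\label{sec:applications}

We verify the conditions for one correctly specified family and one misspecified family. In both, $\Theta$ is a compact convex set with nonempty interior in its affine hull, and $\pi$ has a density that is bounded away from zero on $\Theta$. Constants in this section may depend on the model and on the law of the data, but not on $n$.

\subsection{Hidden Markov models}

Consider hidden Markov models with $s$ states and a finite alphabet $\mathcal Y$. Let $\Theta$ consist of all pairs of transition and emission matrices whose entries are at least $a$, where $0<a<1/\max(s,|\mathcal Y|)$. Suppose that $(Y_t)$ is the stationary output process of some $\theta_0\in\Theta$. This process may also be representable with fewer than $s$ states. The model is then overfitted and singular, which is the situation met when the number of states is being selected.

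Let $m=\lceil c\log n\rceil$. We observe $Y_{1-m},\ldots,Y_n$ and use the first $m$ values only to initialise the filter. For $t\ge1$ let
\begin{equation}\label{eq:hmm}
\ell_t(\theta)=-\log p_\theta(Y_t\mid Y_{1-m},\ldots,Y_{t-1}),
\end{equation}
with the filter started from the uniform distribution. These terms are produced by the forward algorithm.

\begin{corollary}\label{cor:hmm}
If $c$ is large enough, then the {\WAIC} formed from $\ell_1,\ldots,\ell_n$ satisfies
\[
\Ep[L_{n+1}]-\Ep[\WAIC]=O\big(n^{-3/2}\log^{5}n\big).
\]
\end{corollary}

Thus no correction for dependence is needed here, however many states are redundant.

\subsection{Regression with correlated errors}

Next, let
\[
Y_i=\varphi(X_i,\theta_0)+e_i,\qquad \Ep[e_i\mid X_i]=0,\qquad i\in\Z^d,
\]
where $\theta_0\in\Theta$, the field $(X_i,e_i)$ is stationary, and $\Ep\exp(c_0|e_0|)<\infty$ for some $c_0>0$. We fit the working model $N(\varphi(X_i,\theta),1)$, which ignores the correlation between the errors and may have the wrong variance and shape.

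Assume that $\varphi(x,\cdot)$ extends holomorphically to a fixed complex neighbourhood of $\Theta$, with a bound that is uniform in $x$. Neural networks with $\tanh$ units and bounded inputs are of this kind, whatever the number of redundant units. Assume also that the two mixing coefficients in (C1) decay exponentially in $r$. This holds for fields with a finite range of dependence and for geometrically $\beta$-mixing time series.

\begin{corollary}\label{cor:regression}
Let $r=\lceil c\log n\rceil$ with $c$ large enough, and let $W$ contain a pair of sites at every lag in $Q_r$. Then, uniformly in $W$ and in $\tau\notin W$,
\[
\Ep[L_\tau]-\Ep[\LCIC_\tau]=O\big(n^{-3/2}(\log n)^{(7d+15)/2}\big).
\]
\end{corollary}

The simplest member of this family shows that the weights in \eqref{eq:LCIC} cannot be changed. Take $d=1$, $\varphi(x,\theta)=\theta$, $\theta_0=0$, and the uniform prior on $\Theta=[-1,1]$. Let $(e_t)$ be a centred Gaussian process with autocovariances $\gamma_k$, where $\gamma_k=0$ for $|k|>r$ and $r$ is fixed.

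\begin{proposition}\label{prop:weights}
In this example let $W=\{1,\ldots,n\}$. If weights $w_{k,n}$ converge to $w_k$, then
\[
n\,\Ep\Big[T_n+\sum_{|k|\le r}w_{k,n}\hat C(k)-L_{n+1}\Big]
\longrightarrow(w_0-1)\gamma_0+\sum_{k=1}^r(w_k+w_{-k}-1)\gamma_k .
\]
Moreover, $\Ep\,\Var_\Pi\big[\sum_{t=1}^n\ell_t\big]\to1/2$ for every choice of $(\gamma_k)$.
\end{proposition}

Moving averages with a single nonzero lag show that an asymptotically unbiased criterion of this form must have $w_0=1$ and $w_k+w_{-k}=1$ for $1\le k\le r$. These are the forecasting weights of {\LCIC}. To first order, {\WAIC} has bias $-n^{-1}\sum_{k\ge1}\gamma_k$ for forecasting, and the banded criterion has the opposite bias. The sum of the covariances over all pairs, proposed in \cite{Kadhem25}, is $\Var_\Pi[\sum_t\ell_t]$. Its mean tends to $1/2$, whereas the correct value is $\sum_{k\ge0}\gamma_k$, which equals one for independent standard normal errors.

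\section{Conclusion}

We have identified the penalty that makes the Bayesian training error asymptotically unbiased for weakly dependent stationary data, in singular and misspecified models. It is a sum of lagged posterior covariances whose weights are read off from the positions of the training sites and the target. For correctly specified time series models it reduces, in mean, to the penalty of {\WAIC}.

Three limitations should be noted. The results do not cover long memory or nonstationary designs such as irregular networks. They do not cover misspecified models in which several different distributions fit equally well, because (C3) then fails. Finally, the range $r$ is treated as given, and we do not analyse its selection from the data.

\begin{thebibliography}{99}

\bibitem{Akaike} H.~Akaike. Information theory and an extension of the maximum likelihood principle. In \emph{Second International Symposium on Information Theory}, 267--281, 1973.

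\bibitem{BGV} P.-C.~B\"urkner, J.~Gabry, and A.~Vehtari. Approximate leave-future-out cross-validation for Bayesian time series models. \emph{J. Stat. Comput. Simul.}, 90:2499--2523, 2020.

\bibitem{BCN} P.~Burman, E.~Chow, and D.~Nolan. A cross-validatory method for dependent data. \emph{Biometrika}, 81:351--358, 1994.

\bibitem{GHV} A.~Gelman, J.~Hwang, and A.~Vehtari. Understanding predictive information criteria for Bayesian models. \emph{Stat. Comput.}, 24:997--1016, 2014.

\bibitem{GBJ} R.~Giordano, T.~Broderick, and M.~I.~Jordan. Covariances, robustness, and variational Bayes. \emph{J. Mach. Learn. Res.}, 19(51):1--49, 2018.

\bibitem{Gustafson} P.~Gustafson. Local sensitivity of posterior expectations. \emph{Ann. Statist.}, 24:174--195, 1996.

\bibitem{HanMarcus} G.~Han and B.~Marcus. Analyticity of entropy rate of hidden Markov chains. \emph{IEEE Trans. Inform. Theory}, 52:5251--5266, 2006.

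\bibitem{Hironaka} H.~Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. of Math.}, 79:109--326, 1964.

\bibitem{HIT} H.-L.~Hsu, C.-K.~Ing, and H.~Tong. On model selection from a finite family of possibly misspecified time series models. \emph{Ann. Statist.}, 47:1061--1087, 2019.

\bibitem{IbaYano} Y.~Iba and K.~Yano. Posterior covariance information criterion for weighted inference. arXiv:2106.13694, 2021.

\bibitem{Janson} S.~Janson. Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms}, 24:234--248, 2004.

\bibitem{Kadhem25} S.~K.~Kadhem. Covariance-corrected WAIC for Bayesian sequential data models. arXiv:2509.17980, 2025.

\bibitem{Kadhem26} S.~K.~Kadhem. On WAIC for dependent data: a covariance-corrected framework with linear-time complexity. arXiv:2608.14895, 2026.

\bibitem{LYZ} Y.~Li, J.~Yu, and T.~Zeng. Deviance information criterion for latent variable models and misspecified models. \emph{J. Econometrics}, 216:450--493, 2020.

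\bibitem{RR} A.~Rabinowicz and S.~Rosset. Cross-validation for correlated data. \emph{J. Amer. Statist. Assoc.}, 117:718--731, 2022.

\bibitem{DIC} D.~J.~Spiegelhalter, N.~G.~Best, B.~P.~Carlin, and A.~van der Linde. Bayesian measures of model complexity and fit. \emph{J. R. Stat. Soc. B}, 64:583--639, 2002.

\bibitem{Takeuchi} K.~Takeuchi. Distribution of informational statistics and a criterion of model fitting (in Japanese). \emph{Suri-Kagaku}, 153:12--18, 1976.

\bibitem{Watanabe_book} S.~Watanabe. \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.

\bibitem{Watanabe_2010} S.~Watanabe. Asymptotic equivalence of Bayes cross validation and widely applicable information criterion in singular learning theory. \emph{J. Mach. Learn. Res.}, 11:3571--3594, 2010.

\end{thebibliography}

\section*{Appendix}
\appendix

\section{Conditions for the theorems}\label{app:conditions}

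\textbf{Conditions}:
The observations take values in a standard Borel space, and $\ell$ is jointly measurable. Let $n\ge3$, $A\ge0$ and $B\ge1$. For random elements $\xi$ and $\zeta$, let $\beta(\xi,\zeta)$ be the total variation distance, taken as a supremum over events, between their joint law and the product of their marginal laws.

Fix $\theta_0\in\Theta$ with $\Ep|\ell(Z_0,\theta_0)|<\infty$, and put
\[
f(z,\theta):=\ell(z,\theta)-\ell(z,\theta_0),\qquad f_i:=f(Z_i,\cdot),\qquad K(\theta):=\Ep[f_0(\theta)].
\]
Statements about all $z$ may exclude a fixed null set of the law of $Z_0$.

\begin{enumerate}
\item[(C1)] The field $(Z_i)_{i\in\Z^d}$ is strictly stationary, and for $s=0$ and $s=r$,
\[
\beta\big((Z_i)_{i\in Q_s},\,(Z_i)_{i\notin Q_{s+r}}\big)\le n^{-4}.
\]
\item[(C2)] We have $D=(4r+1)^d\le n$, and $n_k\ge1$ for every $k\in Q_r$.
\item[(C3)] We have $K\ge-1/n$. With $\rho:=(K+1/n)^{1/2}$, there is a function $b\ge0$ such that
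\[
|f(z,\theta)|\le b(z)\rho(\theta)\quad\text{for all }z\text{ and }\theta,
\]
and $\Ep[b(Z_0)^4]\le B^4$ and $\Pr\{b(Z_0)>B\}\le n^{-4}$.
\item[(C4)] We have $\pi\{K\le1/n\}\ge e^{-A}$. There is a set $\mathcal N\subset\Theta$ of at most $e^A$ points such that, for each $\theta\in\Theta$, some $\theta'\in\mathcal N$ satisfies $|\ell(z,\theta)-\ell(z,\theta')|\le b(z)/n$ for all $z$.
\end{enumerate}
For Theorem \ref{thm:martingale}, let $d=1$ and $\mathcal F_t:=\sigma(Z_s:s\le t)$.
\begin{enumerate}
\item[(C5)] For every $\theta$, we have $\Ep[f_t(\theta)\mid\mathcal F_{t-1}]\ge-1/n$ almost surely.
\end{enumerate}

\textbf{Discussions on conditions}:
\begin{enumerate}
\item[(C1)]: For $d=1$ this follows from ordinary $\beta$-mixing. Let $\beta_*(h)$ be the coefficient between $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge h}$. Splitting the left part, the middle block and the right part from one another costs at most $2\beta_*(r+1)$. Restoring the joint law of the two outer parts costs at most $\beta_*(r+1)$. Hence the coefficient in (C1) is at most $3\beta_*(r+1)$.
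\item[(C2)]: This says that the range of dependence is small relative to the observation window.
\item[(C3)]: This plays the role of the factorisation $f=a(z,u)u^k$ that singular learning theory obtains from analyticity and relatively finite variance \cite{Watanabe_book}. We verify it through Lemma \ref{lem:analytic}. The term $1/n$ leaves room for truncating a likelihood that depends on the infinite past.
\item[(C4)]: For a Lipschitz model on a convex body of dimension $q$, with a prior density bounded away from zero, we can take $A=O(q\log n)$.
\item[(C5)]: If $p(\cdot\mid X_t,\theta_0)$ is the conditional density of $Y_t$ given $X_t$ and $\mathcal F_{t-1}$, then the conditional mean in (C5) is an average of Kullback--Leibler divergences, so it is nonnegative.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We first show that the posterior and all its local perturbations concentrate. We then expand the effect of deleting a neighbourhood. Lastly, we use mixing to compare the training sites and the target with an independent observation.

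In this appendix and the next, $C$ denotes an absolute constant that may change from line to line, and $O(\cdot)$ hides such a constant. Put
\[
t_n:=A+4\log n,\qquad H:=B^2Dt_n,\qquad \sigma:=(H/n)^{1/2},
\]
so that $\Delta_n=D^2B^3\sigma^3$. Since $t_n>4$, we have $H\ge4B^2D$ and
\begin{equation}\label{eq:Delta}
\Delta_n\ge D^2B^6n^{-3/2}.
\end{equation}
By (C3), $\rho^2=K+1/n\le B\rho+1/n$, and therefore
\begin{equation}\label{eq:crude}
\rho\le2B\quad\text{on }\Theta .
\end{equation}
We write $b_i:=b(Z_i)$ and $S:=\sum_{i\in W}f_i$. Then $\Pi(d\theta)\propto e^{-S(\theta)}\pi(d\theta)$.

\medskip
\textbf{The first step: uniform concentration of perturbed posteriors}.

\begin{lemma}\label{lem:concentration}
There is an event $\Omega$, determined by $(Z_i)_{i\in W}$, with $\Pr(\Omega^c)\le4n^{-3}$, on which the following holds. We have $b_i\le B$ for all $i\in W$, and every measurable function $g$ with $|g|\le2DB\rho$ satisfies
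\[
\Ep_{\Pi_g}[\rho^3]\le C\sigma^3 .
\]
\end{lemma}

\begin{proof}
We use a colouring argument, as in \cite{Janson}. Partition $W$ according to the residues of the coordinates modulo $r+1$. There are at most $D$ classes, and distinct sites in one class are more than $r$ apart. Apply (C1) with $s=0$ to the sites of a class $J$, one after another. This shows that the law of $(Z_i)_{i\in J}$ is within $|J|n^{-4}$ of the product law in total variation.

Let $\bar f_i:=f_i\one\{b_i\le B\}$, so that $|\bar f_i|\le B\rho$. Under the product law, Hoeffding's inequality and a union bound over $\mathcal N$ show that
\begin{equation}\label{eq:hoeffding}
\Big|\sum_{i\in J}\{\bar f_i(\theta')-\Ep\bar f_i(\theta')\}\Big|\le B\rho(\theta')\sqrt{2|J|t_n}
\quad\text{for all }\theta'\in\mathcal N,
\end{equation}
except with probability $2e^{A-t_n}=2n^{-4}$. Let $\Omega$ be the event that \eqref{eq:hoeffding} holds for every class and that $b_i\le B$ for all $i\in W$. Then
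\[
\Pr(\Omega^c)\le2Dn^{-4}+n^{-3}+n^{-3}\le4n^{-3}.
\]

We work on $\Omega$ from now on. The Cauchy--Schwarz inequality gives $\sum_J|J|^{1/2}\le(Dn)^{1/2}$ and $|\Ep\bar f_i-K|\le B\rho\,n^{-2}$. Hence, for $\theta'\in\mathcal N$,
\[
|S(\theta')-nK(\theta')|\le2B\rho(\theta')\sqrt{Dnt_n}\le\tfrac12n\rho(\theta')^2+2H .
\]
For an arbitrary $\theta$, take $\theta'$ as in (C4). Then $|S(\theta)-S(\theta')|\le B$ and $n|K(\theta)-K(\theta')|\le B$. Since $nK=n\rho^2-1$, we obtain on all of $\Theta$
\[
|S-n\rho^2|\le\tfrac12n\rho^2+2H+\tfrac52B+1\le\tfrac12n\rho^2+3H .
\]

Now let $|g|\le2DB\rho$. As $D\le n$,
\[
|g|\le\tfrac14n\rho^2+4D^2B^2/n\le\tfrac14n\rho^2+H .
\]
The last two displays give
\[
-\tfrac74n\rho^2-4H\le-S+g\le-\tfrac14n\rho^2+4H .
\]
On $\{K\le1/n\}$ we have $n\rho^2\le2$. By (C4), it follows that
\[
\int e^{-S+g}d\pi\ge e^{-A-7/2-4H}\ge e^{-6H}.
\]
Therefore $\Pi_g\{n\rho^2>u\}\le e^{10H-u/4}$ for every $u>0$. Integrating this tail bound proves the lemma.
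\end{proof}

Taking $g=0$, and using \eqref{eq:crude} on $\Omega^c$, we also get
\begin{equation}\label{eq:moment}
\Ep\,\Ep_\Pi[\rho^3]\le C\sigma^3 .
\end{equation}

\medskip
\textbf{The second step: deletion of a neighbourhood}.
For a probability measure $\mu$ on $\Theta$, let $\cL(\mu,h):=-\log\Ep_\mu[e^{-h}]$. Then
\[
L_i=\ell_i(\theta_0)+\cL(\Pi,f_i),\qquad \Cov_\Pi[\ell_i,\ell_j]=\Cov_\Pi[f_i,f_j].
\]
For $U\subset W$, let $g_U:=\sum_{j\in U}f_j$ and $\Pi^U:=\Pi_{g_U}$. This is the posterior with the sites in $U$ deleted, so it is a function of $(Z_j)_{j\in W\setminus U}$.

\begin{lemma}\label{lem:delete}
Let $|U|\le D$. On $\Omega$, all measurable $h,h'$ with $|h|,|h'|\le B\rho$ satisfy
\begin{align}
\big|\cL(\Pi^U,h)-\cL(\Pi,h)-\Cov_\Pi[h,g_U]\big|&\le C\Delta_n,\label{eq:delete1}\\
\big|\Cov_{\Pi^U}[h,h']-\Cov_\Pi[h,h']\big|&\le C\Delta_n/D .\label{eq:delete2}
\end{align}
Further, let $h=f(Z',\cdot)$ and $h'=f(Z'',\cdot)$, where $Z'$ and $Z''$ each have the law of $Z_0$ and may depend on the data in any way. Then the expectations of the two left-hand sides satisfy the same bounds.
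\end{lemma}

\begin{proof}
Write $g=g_U$. On $\Omega$ we have $|g|\le DB\rho$. Thus $|ug-vh|\le2DB\rho$ for $u,v\in[0,1]$, and Lemma \ref{lem:concentration} applies to every $\Pi_{ug-vh}$. All the functions involved are bounded in $\theta$ by \eqref{eq:crude}, so we may differentiate under the integral sign.

The derivative of a covariance under an exponential tilt is a third joint cumulant. If $|h_j|\le c_j\rho$ for $j=1,2,3$, H\"older's inequality bounds this cumulant under any $\Pi_{ug-vh}$ by
\begin{equation}\label{eq:cumulant}
8c_1c_2c_3\,\Ep_{\Pi_{ug-vh}}[\rho^3]\le Cc_1c_2c_3\,\sigma^3 .
\end{equation}
Differentiating $\Cov_{\Pi_{ug}}[h,h']$ in $u$ now gives the bound $CDB^3\sigma^3$, which is \eqref{eq:delete2}.

Next, let $\Lambda(u,v):=\log\Ep_\Pi[e^{ug-vh}]$. Then $\partial_u\partial_v\Lambda=-\Cov_{\Pi_{ug-vh}}[h,g]$, and
\[
\cL(\Pi^U,h)-\cL(\Pi,h)=-\{\Lambda(1,1)-\Lambda(1,0)-\Lambda(0,1)+\Lambda(0,0)\}.
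\]
This proves \eqref{eq:identity}. By \eqref{eq:cumulant}, the derivatives of its integrand in $u$ and $v$ are at most $CD^2B^3\sigma^3$ and $CDB^3\sigma^3$ in absolute value. Comparing the integrand with its value at $(0,0)$ gives \eqref{eq:delete1}.

For the last assertion, the bounds just proved hold on $\Omega\cap\{b(Z')\le B,\ b(Z'')\le B\}$. The complement of this event has probability at most $6n^{-3}$. By \eqref{eq:crude}, for every measure $\mu$,
\begin{equation}\label{eq:envelope}
|\cL(\mu,h)|\le2B\,b(Z'),\qquad|\Cov_\mu[h,h']|\le4B^2\,b(Z')b(Z'').
\end{equation}
The second bound also applies to each term of $\Cov_\Pi[h,g]$. Hence the left-hand sides of \eqref{eq:delete1} and \eqref{eq:delete2} have $L^2$ norms at most $CDB^4$ and $CB^4$. By the Cauchy--Schwarz inequality, the complement contributes at most $CDB^4n^{-3/2}$ and $CB^4n^{-3/2}$ to their expectations. Both are absorbed by \eqref{eq:Delta}.
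\end{proof}

\medskip
\textbf{The third step: comparison with an independent copy}.
Let $(\tilde Z_i)$ be an independent copy of the field, and put $\tilde f_i:=f(\tilde Z_i,\cdot)$. Define
\[
G:=\Ep[\ell_0(\theta_0)]+\Ep[\cL(\Pi,\tilde f_0)],
\qquad
R_k:=\Ep\,\Cov_\Pi[\tilde f_0,\tilde f_k].
\]
These numbers do not refer to any particular site. Stationarity gives $R_{-k}=R_k$, and (C3) and \eqref{eq:moment} give
\begin{equation}\label{eq:Rbound}
|R_k|\le CB^2\sigma^2 .
\end{equation}

We use the following consequence of maximal coupling. Suppose that $\beta(\xi,\zeta)\le n^{-4}$, that $\tilde\xi$ is a copy of $\xi$ independent of $\zeta$, and that $|F(\xi,\zeta)|\le\psi(\xi)$ for all values of the arguments. Then
\begin{equation}\label{eq:coupling}
|\Ep F(\xi,\zeta)-\Ep F(\tilde\xi,\zeta)|\le2n^{-2}\{\Ep\psi(\xi)^2\}^{1/2}.
\end{equation}
Indeed, the pairs $(\xi,\zeta)$ and $(\tilde\xi,\zeta)$ can be realised so that they differ with probability at most $n^{-4}$, and we apply the Cauchy--Schwarz inequality on that event.

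Consider first the covariances. Fix $i\in\Z^d$ and $k\in Q_r$, and let $V:=W\cap(i+Q_{2r})$, so that $|V|\le D$. The measure $\Pi^V$ depends only on sites outside $i+Q_{2r}$. By (C1) with $s=r$, together with \eqref{eq:envelope} and \eqref{eq:coupling},
\[
\Ep\,\Cov_{\Pi^V}[f_i,f_{i+k}]=\Ep\,\Cov_{\Pi^V}[\tilde f_0,\tilde f_k]+O(B^4n^{-2}).
\]
Applying \eqref{eq:delete2} in expectation to both sides, we get
\begin{equation}\label{eq:pair}
\Ep\,\Cov_\Pi[\ell_i,\ell_{i+k}]=R_k+O(\Delta_n/D),
\qquad\text{and hence}\qquad
\Ep[\hat C(k)]=R_k+O(\Delta_n/D).
\end{equation}

Consider now the losses. Let $U:=W\cap(i+Q_r)$. By (C1) with $s=0$,
\[
\Ep[\cL(\Pi^U,f_i)]=\Ep[\cL(\Pi^U,\tilde f_0)]+O(B^2n^{-2}).
\]
Applying \eqref{eq:delete1} in expectation to both sides, we get
\begin{equation}\label{eq:balance}
\Ep[L_i]+\sum_{j\in U}\Ep\,\Cov_\Pi[\ell_i,\ell_j]=G+\Ep\,\Cov_\Pi[\tilde f_0,g_U]+O(\Delta_n).
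\end{equation}
The covariance on the right is of smaller order than those on the left, because averaging over $\tilde Z_0$ turns $\tilde f_0$ into $K=\rho^2-1/n$. Precisely, its expectation equals $\Ep\,\Cov_\Pi[\rho^2,g_U]$. On $\Omega$,
\[
|\Cov_\Pi[\rho^2,g_U]|\le2DB\,\Ep_\Pi[\rho^3]\le CDB\sigma^3 .
\]
On $\Omega^c$, the same covariance is at most $8B^3\sum_{j\in U}b_j$ in absolute value, which contributes $O(DB^4n^{-3/2})$ to the expectation. Both terms are $O(\Delta_n)$. Since $|U|\le D$, equations \eqref{eq:pair} and \eqref{eq:balance} show that, for every site $i\in\Z^d$,
\begin{equation}\label{eq:site}
\Ep[L_i]=G-\sum_{k\in Q_r}\one\{i+k\in W\}R_k+O(\Delta_n).
\end{equation}

Take $i=\tau$ in \eqref{eq:site}, and subtract the average of \eqref{eq:site} over $i\in W$. The constant $G$ cancels, and we are left with
\begin{equation}\label{eq:gap}
\Ep[L_\tau]-\Ep[T_n]=\sum_{k\in Q_r}\Big(\frac{n_k}{n}-\one\{\tau+k\in W\}\Big)R_k+O(\Delta_n).
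\end{equation}
There are at most $D$ weights, and each lies in $[-1,1]$. By \eqref{eq:pair}, replacing $R_k$ with $\Ep[\hat C(k)]$ changes the sum by $O(\Delta_n)$. This proves the theorem.
\qed

\section{Proof of Theorem \ref{thm:martingale}}\label{app:martingale}

By \eqref{eq:pair} and \eqref{eq:gap}, and since $R_{-k}=R_k$, it suffices to prove that $|R_k|\le CB^2\sigma^3$ for $k\ge1$.

Fix $\theta'$ and put $M:=\Ep[f_k(\theta')\mid\mathcal F_{k-1}]$. It has mean $K(\theta')$, and $M\ge-1/n$ by (C5). Hence
\[
\Ep|M|\le K(\theta')+2/n=\rho(\theta')^2+1/n .
\]
Let $\Gamma(\theta,\theta'):=\Ep[f_0(\theta)f_k(\theta')]$. The variable $Z_0$ is $\mathcal F_{k-1}$-measurable. Splitting according to whether $b_0\le B$, we find
\begin{align*}
|\Gamma(\theta,\theta')|
&\le B\rho(\theta)\,\Ep|M|+\rho(\theta)\rho(\theta')\,\Ep[b_0b_k\one\{b_0>B\}]\\
&\le B\rho(\theta)\{\rho(\theta')^2+1/n\}+B^2n^{-2}\rho(\theta)\rho(\theta').
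\end{align*}
Since the copy $(\tilde Z_i)$ is independent of $\Pi$,
\[
R_k=\Ep\Big[\int\Gamma(\theta,\theta)\,\Pi(d\theta)-\iint\Gamma(\theta,\theta')\,\Pi(d\theta)\Pi(d\theta')\Big].
\]
H\"older's inequality and \eqref{eq:moment} give
\[
|R_k|\le C\big(B\sigma^3+B\sigma/n+B^2\sigma^2n^{-2}\big)\le CB^2\sigma^3,
\]
where the last step uses $\sigma^2\ge1/n$.
\qed

\section{Proofs for the applications}\label{app:applications}

In this appendix, constants may depend on the model and on the law of the data.

\medskip
\textbf{A lemma on analytic families}.
We use the following form of the resolution of singularities (\cite{Hironaka}; Theorem 2.3 of \cite{Watanabe_book}). Let $V\ge0$ be real analytic near $\theta_*$, with $V(\theta_*)=0$, and not identically zero there. Then there is a proper analytic map $g$ from a manifold onto a neighbourhood of $\theta_*$ with the following property. In suitable coordinates $u$ centred at any point of the manifold, $V(g(u))$ is a monomial $u^{2\kappa}$ times a positive analytic function.

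The next lemma is a bounded version of the factorisation in Chapter 6 of \cite{Watanabe_book}. We include its proof for completeness.

\begin{lemma}\label{lem:analytic}
Let $\Theta\subset\R^q$ be compact. Let $h(z,\theta)$ be measurable in $z$, holomorphic in $\theta$ on a fixed complex neighbourhood of $\Theta$, real for real $\theta$, and uniformly bounded. Then, for any random element $Z$, there is a constant $C$ such that almost surely
\[
|h(Z,\theta)|\le C\{\Ep[h(Z,\theta)^2]\}^{1/2}\quad\text{for all }\theta\in\Theta .
\]
\end{lemma}

\begin{proof}
The function $V(\theta):=\Ep[h(Z,\theta)^2]$ is real analytic. By compactness it is enough to prove the bound near each $\theta_*\in\Theta$. This is immediate if $V(\theta_*)>0$, or if $V$ vanishes near $\theta_*$.

Otherwise take the map $g$ above. Since $g$ is proper, it is enough to prove the bound near the origin of each chart. On a small polydisc that does not depend on $z$, expand
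\[
h(z,g(u))=\sum_\alpha a_\alpha(z)u^\alpha .
\]
Cauchy's estimates give $|a_\alpha(z)|\le C_1C_2^{|\alpha|}$. For real $u$, the $L^2$ norm of $h(Z,g(u))$ is at most $C|u^\kappa|$. Fix $j$, and let $u_j\to0$ with the other coordinates held fixed. We see that the coefficient of $u_j^l$ vanishes in $L^2$ for each $l<\kappa_j$, whatever the other real coordinates are. Hence, almost surely, $a_\alpha(Z)=0$ unless $\alpha_j\ge\kappa_j$ for all $j$. On a smaller polydisc we conclude that
\[
|h(Z,g(u))|\le C|u^\kappa|\le C\,V(g(u))^{1/2}. \qedhere
\]
\end{proof}

\medskip
\textbf{Proof of Corollary \ref{cor:hmm}}.
We first extend the filter to complex parameters, following an idea of Han and Marcus \cite{HanMarcus}. Let $P$ be the transition matrix, and let $e_y$ be the vector of emission probabilities of the symbol $y$. The predicted law $\mu$ of the hidden state is updated by
\[
\mu\longmapsto\frac{(\mu\circ e_y)P}{\mu\cdot e_y},
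\]
where $\circ$ is the entrywise product. This map sends the simplex into the set of probability vectors with entries at least $a$. By Birkhoff's contraction theorem for positive matrices, it contracts Hilbert's projective metric by a factor smaller than one, uniformly in $y$ and $\theta\in\Theta$. On that set, the projective metric is equivalent to the Euclidean one. Hence, for some fixed $k$, every composition of $k$ updates has derivative of norm at most $1/4$ on the simplex.

There are finitely many such compositions, and each is rational in $(\theta,\mu)$. By compactness, their derivatives in $\mu$ have norm at most $1/2$ when $\mu$ lies in the complex $\eta$-neighbourhood $N$ of the simplex within $\{\sum_j\mu_j=1\}$ and $\theta$ lies in a complex neighbourhood of $\Theta$. Shrink the latter so that up to $k$ updates send the real simplex to within $\eta/2$ of itself. Then every composition of $k$ updates is a contraction of $N$ into $N$. If the neighbourhoods are small enough, $\mu\cdot e_y$ stays within $a/2$ of the interval $[a,1]$.

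It follows that the functions
\[
\ell^{(m)}(y,\theta):=-\log p_\theta(y_0\mid y_{-m},\ldots,y_{-1})
\]
are holomorphic and uniformly bounded on a fixed neighbourhood of $\Theta$. They converge, uniformly and at a geometric rate, to a function $\ell^{\infty}$ of the infinite past. At $\theta_0$, the function $e^{-\ell^\infty}$ is the true conditional probability of $Y_0$ given the past. Choose $c$ so that $|\ell^{(m')}-\ell^\infty|\le n^{-3}/2$ for all $m'\ge m$.

Let $f^\infty$ and $K^\infty$ be defined from $\ell^\infty$. The function $f^\infty$ is bounded, and $\Ep[e^{-f^\infty}]=1$. Therefore
\[
K^\infty=\Ep[e^{-f^\infty}-1+f^\infty]\ge C^{-1}\Ep[(f^\infty)^2].
\]
Lemma \ref{lem:analytic} now gives $|f^\infty|\le C(K^\infty)^{1/2}$ on $\Theta$, almost surely.

We apply Theorem \ref{thm:martingale} with $Z_t=(Y_{t-m},\ldots,Y_t)$ and $\ell=\ell^{(m)}$. Here $|f-f^\infty|\le n^{-3}$, so $K+1/n\ge K^\infty+1/(2n)$. This gives (C3) with a constant function $b$. It also gives (C5), because the conditional mean of $f^\infty$ given the past is nonnegative. By Cauchy's estimates, $\ell^{(m)}$ is Lipschitz on $\Theta$ uniformly in $m$ and $y$, so (C4) holds with $A=O(\log n)$.

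The hidden chain satisfies Doeblin's condition, so $(Y_t)$ is geometrically $\beta$-mixing. The discussion of (C1) then shows that (C1) holds with $r=m+O(\log n)$, and (C2) holds for large $n$. Thus $\Delta_n=O(n^{-3/2}\log^5n)$.

Finally, each loss in \eqref{eq:hmm} differs from the corresponding $\ell^{(m)}$ by at most $n^{-3}$. Passing from one to the other changes the log posterior density by $O(n^{-2})$. As the losses are bounded, it changes every $L_t$ and every $\Var_\Pi[\ell_t]$ by $O(n^{-2})$.
\qed

\medskip
\textbf{Proof of Corollary \ref{cor:regression}}.
Put $h(x,\theta):=\varphi(x,\theta)-\varphi(x,\theta_0)$. Then
\[
f_i(\theta)=\tfrac12h(X_i,\theta)^2-e_ih(X_i,\theta),
\qquad
K(\theta)=\tfrac12\Ep[h(X_0,\theta)^2].
\]
Since $h$ is bounded, Lemma \ref{lem:analytic} gives $|f_i|\le C(1+|e_i|)K^{1/2}$. The exponential moment of $e_0$ then yields (C3) with $b_i=C(1+|e_i|)$ and $B=O(\log n)$. By Cauchy's estimates, $\ell_i$ is Lipschitz on $\Theta$ with constant $C(1+|e_i|)$, so (C4) holds with $A=O(\log n)$. Conditions (C1) and (C2) hold for large $c$ and $n$, with $D=O(\log^dn)$. Substituting these values in Theorem \ref{thm:main} gives the stated rate.
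\qed

\medskip
\textbf{Proof of Proposition \ref{prop:weights}}.
Condition (C1) holds with the fixed $r$, since the Gaussian blocks in it are independent. The other conditions hold as in the preceding proof, so $\Delta_n=o(n^{-1})$. We have $\tilde f_k(\theta)=\theta^2/2-\tilde e_k\theta$, and hence
\[
R_k=\gamma_k\,\Ep\,\Var_\Pi[\theta]+\tfrac14\,\Ep\,\Var_\Pi[\theta^2].
\]
The posterior is $N(\bar Y,1/n)$ conditioned on $[-1,1]$, where the sample mean $\bar Y$ is centred Gaussian with variance $O(1/n)$. The event $|\bar Y|>1/2$ has exponentially small probability. On its complement, the conditioning changes each posterior moment by an exponentially small amount. Thus
\[
\Ep\,\Var_\Pi[\theta]=n^{-1}+O(n^{-2}),\qquad\Ep\,\Var_\Pi[\theta^2]=O(n^{-2}),
\]
and $nR_k\to\gamma_k$. The first assertion now follows from \eqref{eq:pair} and \eqref{eq:gap} with $\tau=n+1$.

For the second assertion, $\sum_t\ell_t(\theta)$ equals $n(\theta-\bar Y)^2/2$ plus a term that does not depend on $\theta$. Without the conditioning, $n(\theta-\bar Y)^2$ has the $\chi^2_1$ distribution, so the posterior variance of the sum is $1/2$. The conditioning is negligible for the same reason as before.
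\qed

\end{document}
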